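\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bP}{\mathbf P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\psum}{\mathop{{\sum}'}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Connectivity effect in the thermal Casimir attraction of a thin metal film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir attraction between a bulk conductor and a thin Drude film of random microstructure is studied. Lifshitz's formula is brought to a variational form, which bounds the force from both sides without an effective-medium approximation. It is proved that the thickness-independent law $f=-\zeta(3)kT/8\pi a^3$ holds at large separations $a$ for every statistically homogeneous film containing an infinite metal cluster, even if its conductivity is zero. For a conducting film the nonretarded force is found uniformly in the temperature. The general results are applied to a percolating film with correlation length $\xi$. Above the threshold the law holds with a static error $O(\xi/a)$, and below it the force falls as $a^{-4}$. At the threshold the force remains of order $kT/a^3$. If the loose islands are removed, the static force varies as $a^{-139/48}$ for $a\ll\xi$. Under the usual scaling hypothesis for the critical resistance, the amplitude at the threshold is shown to be strictly smaller than that of a metal.
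\end{abstract}

\section{Introduction}

The theory founded by Casimir~\cite{Cas} and Lifshitz~\cite{Lif} predicts that the attraction of conductors becomes classical when they are far apart. For bulk Drude metals at a separation $a$ and temperature $T$, the force per unit area tends to
\begin{equation}
f_{\rm cl}=-\frac{\zeta(3)kT}{8\pi a^3}.
\label{cl}
\end{equation}
Dubrava and Yampol'skii~\cite{DY} found that the same limit is reached when one of the bodies is an arbitrarily thin film. For a uniform film of thickness $d$, plasma frequency $\omega_p$ and collision frequency $\nu$, their nonretarded result is the case $\sigma=1$ of the formula
\begin{equation}
f_\sigma=-kT\psum_{n\ge0}\int_0^\infty\frac{q\,dq}{\pi}\,
\frac{\epsilon_nq^2d\,e^{-2qa}}{2+\epsilon_nqd\,(1-e^{-2qa})},
\qquad \epsilon_n=\frac{\sigma\omega_p^2}{\omega_n(\omega_n+\nu)}.
\label{sheet}
\end{equation}
Here $\omega_n=2\pi nkT/\hbar$, and the prime halves the term $n=0$. When the frequency $\omega_c=\omega_p\sqrt{d/a}$ is small compared with $kT/\hbar$, Eq.~(\ref{sheet}) reduces to Eq.~(\ref{cl}) and the thickness drops out. At $T=0$ the same frequency leads to a fractional power of the distance~\cite{BS}.

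Later work traced the law (\ref{cl}) to perfect screening and derived it for slabs of mobile charges~\cite{BM,JS}. In these calculations the plates are laterally uniform. A real film does not stay uniform as it is made thinner. It develops holes, passes through a percolation threshold and breaks into islands~\cite{HGD}. The force near such a transition has been calculated by assigning to the material a local permittivity of Drude--Smith~\cite{ES} or effective-medium~\cite{Gal} type. That description is uncontrolled when the clusters are as large as the gap. It is also known that a fine mesh screens like a solid sheet~\cite{RT}, that the classical force distinguishes isolated from grounded conductors~\cite{FLM}, and that layered dielectric disorder can be homogenized~\cite{DHNP}. We know of no controlled calculation for a film with random connectivity.

The range of validity of Eqs.~(\ref{cl}) and (\ref{sheet}) for such films is the subject of this paper. In Section~3 both formulas are extended to an arbitrary microstructure: the first needs only an infinite cluster, and the second only a nonzero conductivity. In Section~4 we find how the law (\ref{cl}) fails when the film falls apart. All results are proved within Lifshitz's theory. One of them, Eq.~(\ref{strict}), is conditional on a scaling hypothesis stated there.

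\section{Statement of the problem. Variational equations}

An ideal conductor (the mirror) fills the half-space $z\le0$, and $\br=(\bx,z)$. The metal of the film occupies a random open set $M$ in the layer $a<z<a+d$, and moves rigidly when $a$ is changed. We assume that the law of $M$ is invariant and ergodic under translations along the layer. Angular brackets denote the average over this law. The connected components of $M$ are called clusters, and a cluster is infinite if its volume is infinite. In Gaussian units the susceptibility of the metal at the imaginary frequency $i\omega$ is
\[
\chi(\omega)=\frac{\omega_p^2}{4\pi\omega(\omega+\nu)},\qquad \chi_n=\chi(\omega_n).
\]
The value $\chi_0=\infty$ is understood as a limit. As in Ref.~\cite{DY}, we first neglect retardation. The signs $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constant factors.

All potentials below vanish on the mirror. The energy of a potential $u$ and the Coulomb norm of a charge distribution $\rho$ are
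\[
\E(u)=\frac1{4\pi}\int_{z>0}|\nabla u|^2,\qquad
\|\rho\|^2=\iint\rho\,G\rho=\sup_u\frac{\rho(u)^2}{\E(u)},
\]
where $\rho(u)=\int\rho u$, and $0\le G\le1/|\br-\br'|$ is the Green function of the half-space. In particular, $\|\dv\bP\|^2\le4\pi\int P^2$. We write $\delta_a=\delta(z-a)$ and mark the Fourier transform in $\bx$ by a hat. For a surface charge,
\[
\|s\delta_a\|^2=\int\frac{d^2q}{(2\pi)^2}\,v|\hat s|^2,\qquad
v(q)=\frac{2\pi}{q}(1-e^{-2qa}).
\]

For a bounded piece of the film, Lifshitz's formula for the free energy $\mathcal F$ has the operator form (see, for example, Ref.~\cite{KK})
\begin{equation}
\partial_a\mathcal F=kT\psum_{n\ge0}{\rm Tr}\,
\big[(\chi_n^{-1}+\mathsf G)^{-1}\partial_a\mathsf G\big].
\label{tr}
\end{equation}
The operator $\mathsf G$ acts on polarization fields $\bP$ in the metal and has the quadratic form $\|\dv\bP\|^2$. When the mirror recedes, the transform of $G$ changes at the rate $4\pi e^{-q(z+z')}$. Therefore
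\[
\partial_aG(\br,\br')=\frac1{4\pi}\int d^2s\,g(\br-\mathbf s)g(\br'-\mathbf s),
\qquad g=\frac{2z}{|\br|^3},\qquad \hat g=4\pi e^{-qz}.
\]
Thus Eq.~(\ref{tr}) is an integral over the points $\mathbf s$ of the mirror, and its integrand is the local pressure. Writing the inverse operator as a supremum, we see that this pressure increases with the size of the piece. Its averaged limit is the force per unit area of the infinite film,
\begin{gather}
f=-\frac{kT}{4\pi}\psum_{n\ge0}\av{Q(\chi_n)},\label{force}\\
Q(\chi)=\sup_{\bP}\Big\{2\rho(g)-\|\rho\|^2-\chi^{-1}\!\int P^2\Big\},
\qquad\rho=-\dv\bP.
\label{sup}
\end{gather}
The supremum is over square-integrable fields vanishing outside $M$. It is nonnegative and increases with $\chi$ and with $M$.

For any potential $\psi$ we have $\rho(g)=\rho(\psi)+\int\bP\cdot\nabla(g-\psi)$. The Schwarz inequality then gives the dual bound
\begin{equation}
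Q(\chi)\le\E(\psi)+\chi\int_M|\nabla(g-\psi)|^2.
\label{dual}
\end{equation}
At $\chi=\infty$ it reads $Q(\infty)\le\E(\psi)$, provided that $g-\psi$ is constant on each cluster. The choice $\psi=0$, together with $\int d^2x\,|\nabla g|^2=6\pi/z^4$, yields
\begin{equation}
Q(\chi)\le6\pi\chi d/a^4.
\label{born}
\end{equation}

To treat the static term, introduce the surface charge $h\delta_a$ with
\[
\hat h=q/\sinh qa .
\]
Its potential coincides with $g$ for $z\ge a$. The function $h$ has the form $a^{-3}h_1(\bx/a)$, where $h_1$ is smooth, rapidly decreasing and positive at the origin. For any charge in $z\ge a$,
\begin{equation}
2\rho(g)-\|\rho\|^2=Q_0-\|\rho-h\delta_a\|^2,\qquad
Q_0=\|h\delta_a\|^2=\frac{\zeta(3)}{a^3}.
\label{square}
\end{equation}
Hence $Q_0-Q(\infty)$ is the squared distance from $h\delta_a$ to the closure of the set of charges $-\dv\bP$. We call the charges in this closure \emph{admissible}. By the projection theorem, a charge is admissible exactly when $\rho(u)=0$ for all finite-energy potentials $u$ that are constant on each cluster, and
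\begin{equation}
Q_0-Q(\infty)=\sup_u\frac{(\int hu|_{z=a}\,d^2x)^2}{\E(u)}
\label{defect}
\end{equation}
over the same potentials. Such a potential is square integrable in the layer, because it vanishes on the mirror. It therefore equals zero on an infinite cluster. So two kinds of charges are admissible: those neutral on every cluster, and arbitrary charges of finite norm on the infinite clusters.

Let
\[
R=\av{Q(\infty)}/Q_0,\qquad 0\le R\le1 .
\]
Equations (\ref{force}) and (\ref{born}) give, for every film and all $a$ and $T$,
\begin{equation}
0\le\frac{f}{f_{\rm cl}}-R\le
\frac{3\omega_c^2}{\zeta(3)}\sum_{n\ge1}\frac1{\omega_n(\omega_n+\nu)}
\le\frac1{8\zeta(3)}\Big(\frac{\hbar\omega_c}{kT}\Big)^2 .
\label{basic}
\end{equation}
At high temperature or large separation the force is thus determined by the purely geometrical quantity $R$.

For $\nu>0$ the inequality (\ref{basic}) survives retardation. In Eq.~(\ref{tr}), $\mathsf G$ is then replaced by $\mathsf G_\kappa=4\pi\kappa^2({\rm curl\,curl}+\kappa^2)^{-1}$ with $\kappa=\omega_n/c$. This operator is positive. It increases when the mirror recedes, since the set of trial fields for the inverse grows. So the $n$th term lies between zero and $kT\chi_n{\rm Tr}\,\partial_a\mathsf G_\kappa$, which is the sum of the Casimir--Polder forces on the elements of the metal. Retardation multiplies each of these by $(1+y+y^2/2+y^3/6)e^{-y}\le1$, where $y=2\kappa z$. The term $n=0$ is unchanged, because on a bounded piece $\mathsf G_\kappa-\mathsf G$ and its derivative are $O(\kappa^2)$, while $\chi\kappa^2\to0$ as $\omega\to0$.

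\section{Temperature dependence of the force for a connected film}

In this section the film is fixed and $a\to\infty$. Constants may depend on the film, but not on $a$, $T$ or $\chi$. We use the following averaging formula, proved in Appendix~A. Let $m(\br)$ be a stationary field in the layer, determined by $M$, with $\av{\int m^2dz}<\infty$, and put $\mu=\av{\int m\,dz}$. If $s(\bx)$ is nonrandom and $|\hat s|\le(A/a)e^{-qa/2}$, then
\begin{equation}
\av{\|sm-\mu s\delta_a\|^2}\le A^2\,o(a^{-3}),
\label{aver}
\end{equation}
where the last factor depends only on the law of $m$.

Suppose first that the union $M_\infty$ of the infinite clusters is nonempty. Take $m$ to be its indicator function, normalized so that $\mu=1$. The charge $\rho=hm$ is admissible, and Eqs.~(\ref{square}) and (\ref{aver}) give $R\to1$. With Eq.~(\ref{basic}), this proves that at every $T>0$
\begin{equation}
f=-\frac{\zeta(3)kT}{8\pi a^3}\,[1+o(1)]
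\qquad\text{if the film contains an infinite cluster.}
\label{univ}
\end{equation}
The thickness, the metal fraction and the shape of the cluster are irrelevant. The film need not even conduct: a labyrinth whose corridors form a tree with a single route to infinity carries no mean current, but obeys Eq.~(\ref{univ}).

The conductivity does determine the crossover to low temperatures. We recall its standard definition~\cite{JKO}. Consider stationary vector fields in $M$ with the squared norm $d^{-1}\av{\int|\cdot|^2dz}$. Let $\mathbf j_i$ $(i=1,2)$ be the component of the unit vector $\mathbf e_i$ orthogonal to all gradients of bounded stationary functions with bounded gradients. Extended by zero outside $M$, the field $\mathbf j_i$ is divergence free. The conductivity, in units of that of the solid film, is
\[
\sigma_{il}=d^{-1}\Big\langle\int\mathbf j_i\cdot\mathbf j_l\,dz\Big\rangle
=d^{-1}\Big\langle\int j_{il}\,dz\Big\rangle .
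\]
We assume that $\sigma_{il}=\sigma\delta_{il}$ with $\sigma>0$.

The trial fields are built from the solution for a uniform sheet with polarizability $\alpha=\chi\sigma d$. Put
\[
\hat w=\frac{4\pi e^{-qa}}{1+\alpha q^2v},\qquad\rho_0=-\alpha\nabla^2w\;\delta_a ,
\]
and let $\psi_0$ be the potential of $\rho_0$. For $z\ge a$ the difference $W=g-\psi_0$ has the transform $\hat w\,e^{-q(z-a)}$. Consequently
\begin{equation}
Q_\sigma\equiv\rho_0(g)=\|\rho_0\|^2+\alpha\int|\nabla w|^2d^2x
=\int\frac{d^2q}{(2\pi)^2}\frac{16\pi^2\alpha q^2e^{-2qa}}{1+\alpha q^2v}.
\label{Qs}
\end{equation}
Substitution of $Q_\sigma$ into Eq.~(\ref{force}) gives Eq.~(\ref{sheet}). With $\lambda=\min(1,\alpha/a)$, the explicit expressions show that
\begin{equation}
Q_\sigma\gtrsim\lambda a^{-3},\qquad
\alpha q^2\hat w\le\min(\hat h,\,4\pi\alpha q^2e^{-qa})\lesssim\frac\lambda a\,e^{-qa/2}.
\label{est}
\end{equation}

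For a lower bound take $\bP=\chi\sum_i\mathbf j_i\,\partial_iw$ in Eq.~(\ref{sup}). Then
\[
\chi^{-1}\Big\langle\int P^2\Big\rangle=\alpha\int|\nabla w|^2d^2x,\qquad
\rho=-\sum_{i,l}\frac{j_{il}}{\sigma d}\,\alpha\,\partial_i\partial_lw .
\]
Equations (\ref{aver}) and (\ref{est}) give $\av{\|\rho-\rho_0\|^2}\le\lambda^2o(a^{-3})$. Since $\|\rho_0-h\delta_a\|^2\le Q_0$, Eq.~(\ref{square}) allows us to replace $\rho$ by $\rho_0$ at a mean cost $\lambda\,o(a^{-3})$. Therefore
\begin{equation}
\av{Q(\chi)}\ge[1-o(1)]\,Q_\sigma(\chi)\qquad\text{uniformly in }\chi .
\label{low}
\end{equation}

For an upper bound fix a small $\delta>0$. Choose bounded stationary $\varphi_1,\varphi_2$ with bounded gradients such that $\mathbf e_i+\nabla\varphi_i$ differs from $\mathbf j_i$ in $M$ by at most $\delta$ in norm. Put $\varphi_3=a-z$ and $w_i=\partial_iW|_{z=a+0}$ for $i=1,2,3$. In Eq.~(\ref{dual}) take
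\[
\psi=\psi_0-\eta(z)\sum_{i=1}^3\varphi_iw_i ,
\]
where the cutoff $\eta$ equals one in the layer and zero beyond the distance $d$ from it. In the layer,
\begin{equation}
\nabla(g-\psi)=\sum_{i=1}^2(\mathbf e_i+\nabla\varphi_i)w_i
+(\nabla W-\nabla W|_{z=a+0})+\sum_{i=1}^3\varphi_i\nabla w_i .
\label{grad}
\end{equation}
Let $N^2=d\int|\nabla w|^2d^2x$, so that $\chi\sigma N^2\le Q_\sigma$. The first term in Eq.~(\ref{grad}) has a root-mean-square norm in $M$ of at most $(\sqrt\sigma+2\delta)N$. The other terms contain one more derivative of $w$. As $q^2v$ increases with $q$, the mean of $q^2$ with the weight $q^2\hat w^2$ does not exceed its value $5/a^2$ at $\alpha=0$. So these terms have a norm of at most $C_\delta N/a$. Finally, $\E(\psi-\psi_0)\le C_\delta N^2$ and $\E(\psi_0)=\|\rho_0\|^2$. Using Eq.~(\ref{Qs}), we obtain for $\chi\ge1$ and large $a$
\begin{equation}
\av{Q(\chi)}\le\big[1+C\delta+C_\delta(a^{-1}+\chi^{-1/2})\big]Q_\sigma(\chi).
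\label{up}
\end{equation}
Both bounds extend to $\chi=\infty$ by monotone convergence.

It remains to sum over the frequencies. Fix a large $\chi_*$. Since $\chi(\omega)$ decreases, Eq.~(\ref{born}) bounds the total contribution to $|f|$ of the terms with $\chi_n<\chi_*$ by
\[
Ca^{-4}\int_0^\infty\min(\chi_*,\chi(\omega))\,d\omega=O(a^{-4})
\]
at any temperature. On the other hand, Eq.~(\ref{est}) gives, also at any temperature,
\[
a^4|f_\sigma|\gtrsim\int_0^\infty\min(a,\sigma d\,\chi(\omega))\,d\omega\longrightarrow\infty ,
\]
because the integral of the Drude susceptibility diverges at $\omega=0$. Those terms are therefore negligible. We apply Eq.~(\ref{up}) to the others, and let first $a\to\infty$, then $\chi_*\to\infty$ and then $\delta\to0$. Together with Eq.~(\ref{low}), this proves for the nonretarded force that
\begin{equation}
\sup_{T>0}\Big|\frac f{f_\sigma}-1\Big|\longrightarrow0\qquad(a\to\infty).
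\label{cross}
\end{equation}
The whole temperature dependence found in Ref.~\cite{DY} thus holds for any microstructure, with $\omega_c$ replaced by $\omega_p\sqrt{\sigma d/a}$.

\section{Casimir force near the percolation threshold}

Let the film now be a mosaic of hexagonal prisms of side $b$ and height $d$, each either metal or vacant. A uniform random shift of the mosaic makes it stationary. Different clusters are at least the distance $b$ apart. Trial charges will be placed on the lower faces of the prisms.

\paragraph{Island films.}
Suppose that all clusters are finite and $a\ge b$. Let $U_j$ be the $b/2$-neighbourhood of the $j$th cluster. These sets are disjoint. Define $D(\br)$ as the diameter of the $U_j$ containing $\br$, and as zero if there is none. In Eq.~(\ref{dual}) take
\[
\psi=\sum_j\eta_j\,\big(g-\inf_{U_j}g\big),
\]
where $\eta_j$ equals one on the cluster, vanishes outside $U_j$, and has $|\nabla\eta_j|\le2/b$. On $U_j$ we have $g-\inf g\lesssim D/|\br|^3$. For $D\le|\br|/2$ this follows from $|\nabla g|\le4/|\br|^3$, and otherwise from $0\le g\le2/|\br|^2$. Hence $|\nabla\psi|\lesssim D/(b|\br|^3)$, and
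\begin{equation}
R\lesssim\frac{d+b}{a}\,\frac{\sup_z\av{D^2}}{b^2}.
\label{isl}
\end{equation}
By Eq.~(\ref{basic}), any mosaic of islands with finite $\av{D^2}$ gives $f=O(a^{-4})$.

\paragraph{The percolation model.}
From now on the cells are metal independently with probability $p$, where $1/4\le p\le3/4$. This is site percolation on the triangular lattice, with the threshold $p=1/2$. Let $K_\infty$ be the projection of the infinite cluster on the plane, and $\theta$ its area fraction. Let $\theta(r)$ be the probability that a given cell is joined by metal to the distance $r$. The correlation length is $\xi=b|p-1/2|^{-4/3+o(1)}$, and $\xi=\infty$ at the threshold. We use the following theorems~\cite{Kes,LSW,SW}; see Ref.~\cite{Nol} for a detailed account. Their constants do not depend on $p$.
\begin{enumerate}
\item[(i)] For $r\lesssim\xi$, a disc of radius $r$ is surrounded by a vacant circuit with probability $\gtrsim1$. Two points at a distance $\lesssim r$ are joined by metal with probability $\gtrsim\theta(r)^2$.
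\item[(ii)] For $r\le r'\lesssim\xi$, the ring between the radii $r$ and $r'$ is crossed by metal with probability $\asymp\theta(r')/\theta(r)$. This ratio is $\gtrsim(r/r')^{1/8}$. For $b\le r\ll r'$ it equals $(r/r')^{5/48+o(1)}$.
\item[(iii)] For $p>1/2$ we have $\theta\asymp\theta(\xi)$. A given point is surrounded by a vacant circuit of diameter at least $r$ with probability $\lesssim e^{-c_1r/\xi}$. For $p<1/2$ the cluster diameter has an exponential tail.
\end{enumerate}
If two points at the distance $r$ are both joined to the distance $\ell$, metal crosses a disc of radius $r/3$ about each point and a ring around both. These events are independent. Hence, for $r\lesssim\ell\lesssim\xi$,
\begin{equation}
\Pr(\text{both points are joined to the distance }\ell)
\lesssim\theta(r)\theta(\ell)\lesssim\theta(\ell)^2(\ell/r)^{1/8}.
\label{two}
\end{equation}
Here and below, lengths of order $b$ or less need no separate treatment, since $\theta(r)\asymp1$ for them.

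We compare mean charges with mean energies, as is usual in relating percolation to capacity~\cite{Lyo}. Optimizing a nonrandom factor in front of an admissible charge gives
\begin{equation}
\av{Q(\infty)}\ge\av{\rho(g)}^2/\av{\|\rho\|^2}.
\label{moment}
\end{equation}
Likewise, the numerator and denominator in Eq.~(\ref{defect}) can be replaced by $\av{\int hu}^2$ and $\av{\E(u)}$ to bound $\av{Q_0-Q(\infty)}$ from below. The constants in Eqs.~(\ref{super})--(\ref{free}) will be independent of $a$, $b$, $d$ and $p$.

\paragraph{Above the threshold.}
Take $\rho=\theta^{-1}1_{K_\infty}h\delta_a$. Then
\[
\av{\|\rho-h\delta_a\|^2}=\iint h(\bx)h(\by)\,G\,\Gamma,\qquad
\Gamma=\theta^{-2}\Pr(\bx,\by\in K_\infty)-1 .
\]
Put $r=|\bx-\by|$. The Harris inequality gives $\Gamma\ge0$, and Eq.~(\ref{two}) gives $\Gamma\lesssim(\xi/r)^{1/8}$ for $r\lesssim\xi$. For larger $r$, independence gives $\Pr(\bx,\by\in K_\infty)\le\theta(r/3)^2$. A cell joined to the distance $r/3$, and surrounded by no vacant circuit of diameter $r/3$ or more, belongs to $K_\infty$. So the Harris inequality and (iii) give $\theta\ge\theta(r/3)(1-Ce^{-c_1r/3\xi})$, and $\Gamma$ decays exponentially on the scale $\xi$. Thus $\int d^2y\,\Gamma/r\lesssim\xi$. Since $G\le1/r$ and $\int h^2\asymp a^{-4}$, Eq.~(\ref{square}) yields
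\begin{equation}
0\le1-R\lesssim\xi/a\qquad(p>1/2).
\label{super}
\end{equation}

\paragraph{At and below the threshold.}
Now only neutral charges are admissible. Put $\ell=\min(a,\xi)/100$. Choose $n\asymp(a/\ell)^2$ disjoint balls of radius $10\ell$, with centres in the ring $a<|\bx|<2a$ of the plane $z=a$. In each ball take two discs $B_+$ and $B_-$ of radius $\ell$ in that plane. Their centres are displaced from that of the ball by $3\ell$ towards and away from the origin, respectively. Define
\[
\rho_j=\int_{B_+}d^2x\int_{B_-}d^2y\;1[\bx\text{ is joined to }\by]\,(\delta_\bx-\delta_\by),
\]
where $\delta_\bx$ is a unit charge at $(\bx,a)$. This charge is neutral on every cluster. Since $g(\bx)-g(\by)\gtrsim\ell/a^3$, property (i) gives
\[
\av{\rho_j(g)}\gtrsim\ell^5\theta(\ell)^2/a^3 .
\]
The mean energy of the positive part of $\rho_j$ is an integral over two points $\bx,\bx'$ of $B_+$ and two points $\by,\by'$ of $B_-$. All four must be joined to the distance $\ell$, and these events are independent for the two discs. By Eq.~(\ref{two}), the integrand is
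\[
\lesssim\theta(\ell)^4\,\ell^{1/4}\,|\bx-\bx'|^{-9/8}|\by-\by'|^{-1/8}.
\]
The negative part is estimated in the same way, so $\av{\|\rho_j\|^2}\lesssim\ell^7\theta(\ell)^4$.

Because $\rho_j$ is neutral, in $\rho_j(u)$ we may subtract from $u$ its mean over the ball and then cut it off near the boundary of the ball. The Poincar\'e inequality gives $\rho_j(u)^2\lesssim\|\rho_j\|^2\int_{\rm ball}|\nabla u|^2$. The balls are disjoint, so $\|\sum\rho_j\|^2\lesssim\sum\|\rho_j\|^2$. Equation (\ref{moment}) now gives $\av{Q(\infty)}\gtrsim n\ell^3/a^6$, that is,
\begin{equation}
R\gtrsim\min(1,\xi/a)\qquad(p\le1/2).
\label{crit}
\end{equation}
As $R$ increases with $p$, it follows that $R\gtrsim1$ for all $p\ge1/2$.

\paragraph{The free-standing film.}
Let $p>1/2$, and remove all finite clusters, as happens in a film without support. Equation (\ref{super}) still holds, since its proof used only $K_\infty$.

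For $a\ge\xi$ it is sharp. Take $\ell=c_0\xi$ with a small constant $c_0$. Choose $n\asymp(a/\ell)^2$ disjoint balls of radius $\ell$, centred on the plane $z=a$ in the region where $h\gtrsim a^{-3}$. By (i), each ball misses the film with probability $\gtrsim1$. Let $u$ be the sum of cone functions of unit height in the balls that miss it. Then $\av{\int hu}\gtrsim n\ell^2/a^3$ and $\av{\E(u)}\lesssim n\ell$. Equation (\ref{defect}) gives $1-R\gtrsim\xi/a$.

For $a\le\xi$ take $\rho=\theta^{-1}1_{K_\infty}1_{|\bx|<a}\,\delta_a$. Then $\av{\rho(g)}\asymp1$. Equation (\ref{two}) with $\ell=\xi$, together with (ii), gives $\av{\|\rho\|^2}\lesssim a^3\theta(a)/\theta$. Hence $R\gtrsim\theta/\theta(a)$.

For the opposite bound take a smooth partition of unity $\{\eta_j(\bx)\}$ on the scale $a$, and a function $\eta(z)$ rising from zero at $z=a/2$ to one for $z\ge a$. Put $\psi=g\eta\sum\eta_j$, retaining only those $j$ for which the support of $\eta_j$ meets $K_\infty$. Then $\psi=g$ on the film. By (ii) and (iii), each term is retained with probability $\lesssim\theta/\theta(a)$. Equation (\ref{dual}) gives
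\[
\av{Q(\infty)}\lesssim\frac{\theta}{\theta(a)}\int_{z>a/2}\Big(|\nabla g|^2+\frac{g^2}{a^2}\Big)
\lesssim\frac{\theta}{\theta(a)\,a^3}.
\]
The crossover is thus determined up to constants at all separations:
\begin{equation}
R\asymp\frac{\theta}{\theta(a)}\quad(a\le\xi),\qquad\quad
1-R\asymp\frac\xi a\quad(a\ge\xi).
\label{free}
\end{equation}
The mean of the bound (\ref{born}), and so the right-hand side of Eq.~(\ref{basic}), can here be multiplied by the metal fraction $\theta\lesssim R$. Therefore, for $\hbar\omega_c\lesssim kT$ and $b\ll a\ll\xi$,
\begin{equation}
f=-\frac{kT}{a^3}\Big(\frac a\xi\Big)^{5/48+o(1)} .
\label{frac}
\end{equation}

\paragraph{The amplitude at the threshold.}
We return to the film with its islands, at $p=1/2$. Equation (\ref{crit}) leaves open whether $R\to1$. This question is related to the resistance of critical clusters. Join neighbouring vacant cells by unit resistors; at $p=1/2$ this network has the same law as the metal one. Let $\Sigma(\ell)$ be its conductance across a ring of radii $\ell$ and $2\ell$. Let $\Omega(\ell)$ be the least dissipation of a unit source-free current circulating in that ring, with $\Omega=\infty$ if there is no such current. Consider the following hypothesis.

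\begin{quote}
(S) There is a scale of resistance $Z(\ell)$ such that $Z(\ell)\Sigma(\ell)$ is bounded in probability, uniformly in $\ell\ge b$ and in the position of the ring. For large $\ell$, $\Omega(\ell)\lesssim Z(\ell)$ with probability $\gtrsim1$. For $\ell'\ge\ell$, $Z(\ell')/Z(\ell)\lesssim(\ell'/\ell)^\tau$ with some $0<\tau<1$.
\end{quote}
This is the ordinary scaling of the critical resistance, with the requirement that its exponent be less than one. A scaling limit of the resistance was recently constructed in Ref.~\cite{DMMY}. Simulations give the exponent $0.9826\pm0.0008$~\cite{Gra}, but we know of no proof that it is less than one.

Appendix~B shows that, under (S) and for large $a$, there exists with probability $\gtrsim1$ a potential $U$ that is constant on each cluster and has $\int hU\gtrsim1/a$ and $\E(U)\lesssim a$. Equations (\ref{defect}) and (\ref{crit}) then give
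\begin{equation}
0<\liminf_{a\to\infty}\frac f{f_{\rm cl}}\le\limsup_{a\to\infty}\frac f{f_{\rm cl}}<1\qquad(p=1/2).
\label{strict}
\end{equation}
Only the last inequality depends on (S).

\section{Discussion}

The independence of the thermal Casimir force of the film thickness, found in Ref.~\cite{DY} for a uniform metal, is a consequence of connectivity. By Eq.~(\ref{univ}) it requires only an infinite cluster. The conductivity sets the temperature at which this regime begins, through Eq.~(\ref{cross}). For the random mosaic at fixed $T>0$, Eqs.~(\ref{basic}), (\ref{isl}), (\ref{super}) and (\ref{crit}) give, as $a\to\infty$,
\begin{equation}
\frac f{f_{\rm cl}}=1+O(1/a)\quad(p>\tfrac12),\qquad
\frac f{f_{\rm cl}}\asymp1\quad(p=\tfrac12),\qquad
\frac f{f_{\rm cl}}\asymp\frac1a\quad(p<\tfrac12).
\label{tri}
\end{equation}
For $\nu>0$, Eqs.~(\ref{univ}), (\ref{frac}), (\ref{strict}) and (\ref{tri}) hold with retardation as well.

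Near the threshold these results differ from those of effective-medium theory. The two-dimensional Bruggeman permittivity $1/(1-2p)$ would give $R$ of order $d/[(1-2p)a]$ below the threshold. According to Eq.~(\ref{crit}), the true coefficient of $1/a$ is at least of order $b|p-1/2|^{-4/3+o(1)}$, however thin the film is. The reason is that a flat cluster of size $\xi$ has a polarizability of order $\xi^3$, although it covers only a small part of its area. A local permittivity also gives no account of the fractional law (\ref{frac}).

We have not proved that $f/f_{\rm cl}$ has a limit at $p=1/2$, and we have not found its value. If (S) holds, the law (\ref{cl}) is valid for the mosaic if and only if $p>1/2$. The critical film is then an imperfect electrostatic shield on all scales.

Finally, the model treats the metal as local and the islands as neutral and insulated from each other. Tunnelling or leakage through a substrate would connect the islands after a sufficiently long time. The results for island films apply on shorter times.

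\appendix
\section{Averaging formula for the Coulomb energy}

To prove Eq.~(\ref{aver}), put $\bar m=\int m\,dz$ and write
\[
sm-\mu s\delta_a=s(m-\bar m\delta_a)+s(\bar m-\mu)\delta_a .
\]
The first term equals $-\partial_zP_z$, where $P_z=s\int_z^{a+d}m\,dz'$ in the layer and $P_z=0$ outside it. Its mean squared norm is at most
\[
4\pi d^2\Big\langle\int m^2dz\Big\rangle\int s^2d^2x\lesssim A^2a^{-4}.
\]
Let $S$ be the spectral measure of the stationary field $\bar m-\mu$. It is finite, and by ergodicity it has no atom at the origin. The mean squared norm of the second term is
\[
\int S(d\mathbf q')\int\frac{d^2q}{(2\pi)^2}\,v(q)|\hat s(\mathbf q-\mathbf q')|^2
\le\frac{A^2}{a^3}\int S(d\mathbf q')\,\Phi(a\mathbf q'),
\]
where
\[
\Phi(\mathbf q')=\int\frac{d^2q}{2\pi}\,\frac{1-e^{-2q}}q\,e^{-|\mathbf q-\mathbf q'|}.
\]
The function $\Phi$ is bounded and tends to zero at infinity. Dominated convergence gives Eq.~(\ref{aver}).

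\section{Trial potential at the threshold}

Choose $L=c_0a$ so that $h\gtrsim a^{-3}$ for $|\bx|<3L$. By (S), the event $\Omega(L)\lesssim Z(L)$ for the ring about the origin has probability $\gtrsim1$. On this event let $I_e$ be the optimal current in the bond $e$, and let $u$ be its stream function. The function $u$ is defined on the corners of the hexagons and changes by $\pm I_e$ along the side crossed by $e$. It equals one inside the ring and zero outside it.

No current enters a metal cell, so $u$ has the same value at its six corners. Give the centre of each cell the mean of its corner values, and interpolate linearly on the six triangles. The resulting function is constant on each metal cluster, and $\int|\nabla u|^2d^2x\lesssim\Omega(L)$.

Suppose that a component of the set of corners $\{u>t\}$, with $t>0$, did not contain the inner region. Replacing $u$ by $t$ on it would lower the dissipation. The same applies to $\{u<t\}$, with $t<1$, and the outer region. Hence $0\le u\le1$, and both sets are connected for all but finitely many $t\in(0,1)$. The bonds separating them form a single vacant circuit $\gamma_t$ around the ring. A bond $e$ belongs to $\gamma_t$ for a set of $t$ of length $|I_e|$.

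We next bound the oscillation of $u$ by the method of extremal length~\cite{Duf}. For $i\ge4$ and as long as $\ell_i\ge100b$, put
\[
\ell_i=2^{-i}L,\qquad \ell_i'=\max\Big(\frac{\ell_i}{N_0i},10b\Big),\qquad n_i=\ell_i/\ell_i' ,
\]
where $N_0$ is a large constant. Tile the region $|\bx|<3L$ by squares of side $\ell_i'$. Call a square good if the ring of radii $\ell_i'$ and $2\ell_i'$ about its centre has $\Sigma\le C_1/Z(\ell_i')$. By (S), a large $C_1$ makes the probability of a bad square as small as we wish. It also makes all squares good when $\ell_i'=10b$.

Squares more than $10\ell_i'$ apart are independent. Consider the self-avoiding chains of $\lfloor n_i/2\rfloor$ touching squares that start from a given square. There are at most $8^{n_i/2}$ such chains, and at most $2^{n_i/2}$ subsets of each. Any subset contains a fixed fraction of mutually independent squares. For large $C_1$, the probability that some chain is more than half bad is therefore at most $e^{-n_i}$. Summing over the starting squares and the scales gives a total probability
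\[
\lesssim\sum_i4^i(N_0i)^2e^{-N_0i},
\]
which is arbitrarily small for large $N_0$. So with probability $\gtrsim1$ we have $\Omega(L)\lesssim Z(L)$, and every such chain on every scale is at least half good.

Let $B$ be a disc of radius $\ell_i$. For $t$ between the extreme values of $u$ on $B$, the circuit $\gamma_t$ comes within $O(b)$ of $B$. Its diameter is at least $2L$. Hence it visits $\gtrsim n_i$ good squares in the tripled disc $3B$, and crosses the ring of each. Let $V$ be the potential that defines the conductance of such a ring, equal to one inside and zero outside. Then $\sum_{e\in\gamma_t}|\nabla_eV|\ge1$. We sum over the $O(n_i^2)$ good squares in $3B$, integrate over $t$, and apply the Schwarz inequality:
\[
n_i\osc_Bu\lesssim\sum_V\sum_e|I_e||\nabla_eV|
\lesssim n_i\,Z(\ell_i')^{-1/2}\Big(\sum_{e\subset4B}I_e^2\Big)^{1/2}.
\]
For a covering of the plane by such discs with bounded overlap, (S) gives
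\begin{equation}
\sum_B(\osc_Bu)^2\lesssim\frac{Z(L)}{Z(\ell_i')}\lesssim(2^iN_0i)^\tau .
\label{osc}
\end{equation}

Finally, put $U=u(\bx)$ in the layer. At the distance $y$ from the layer, let $U$ be the average of $u$ with a smooth kernel of radius $y$, multiplied by a cutoff that falls from one to zero at $y=a/2$. The three-dimensional gradient of this average has a squared integral over $\bx$ that is $\lesssim\Omega(L)$. At each point it is also $\lesssim y^{-1}$ times the oscillation of $u$ within the distance $y$.

We use the first bound in the layer and for $y\lesssim b$. We use the second, with Eq.~(\ref{osc}), for $y\asymp\ell_i$. The region $y\asymp a$ and the cutoff contribute $O(a)$, since $0\le u\le1$. Thus, because $\tau<1$,
\[
\E(U)\lesssim(b+d)(a/b)^\tau+a+a\sum_i2^{-i(1-\tau)}(N_0i)^\tau\lesssim a
\]
for large $a$. Moreover, $U$ is constant on each cluster, and $\int hU|_{z=a}\,d^2x\gtrsim L^2/a^3\asymp1/a$. This is the potential used in Eq.~(\ref{strict}).

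\end{document}
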